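# Generators of quantum stochastic cocycles and the Hudson–Parthasarathy dilation problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the generators of all strongly continuous contraction cocycles on Boson Fock space, with no regularity assumption. They are exactly the m-passive operators of linear systems theory. We decide which of these cocycles are unitary and which have unitary dilations.

For a quantum Markov semigroup on $B(\mathfrak h)$ we then prove that four properties are equivalent: the pure states in the domain of its generator span a core; it has standard unbounded Lindblad form; it is of Arveson type I; it has an adapted unitary dilation on Fock space.

We also characterise the completely positive flows that have Belavkin's form, and exhibit a Markov semigroup with no Evans–Hudson dilation.

## 1. Introduction

Belavkin [Be] asked for the general form of the unbounded generator of a quantum stochastic evolution, and for its unitary dilation. He obtained both under a list of domain, continuity and convergence hypotheses. We treat these questions without such hypotheses.

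### 1.1 Setting

Hilbert spaces are complex and separable, $\mathfrak h\neq0$ is fixed, and inner products are linear on the right. Put $E_\xi x=x\otimes\xi$ and $E^\xi=E_\xi^*$.

Let $\mathcal F_t(\mathsf k)$ be the symmetric Fock space over $L^2([0,t);\mathsf k)$, with vacuum $\Omega$ and exponential vectors $\varepsilon(f)$. Write $\varepsilon_t(c)=\varepsilon(c1_{[0,t)})$, and identify $\mathcal F_{s+t}=\mathcal F_s\otimes\mathcal F_t$ by the shift.

A **$(\mathsf k,\mathsf l)$-cocycle** is a family of contractions $V_t:\mathfrak h\otimes\mathcal F_t(\mathsf k)\to\mathfrak h\otimes\mathcal F_t(\mathsf l)$ with
$$V_0=1,\qquad V_{s+t}=V_t^{[s]}V_s,\qquad P_t:=E^\Omega V_tE_\Omega\to1\ \text{ strongly as }t\to0 .$$
Here $V_s$ acts on $\mathfrak h$ and the first Fock factor, and $V_t^{[s]}$ is $V_t$ acting on $\mathfrak h$ and the second. For $\mathsf k=\mathsf l$ these are exactly the strongly continuous adapted right contraction cocycles [LW2, Lemma 1.2]. We allow $\mathsf k=0$.

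The operators $P^{c,d}_t=E^{\varepsilon_t(c)}V_tE_{\varepsilon_t(d)}$, for $c\in\mathsf l$ and $d\in\mathsf k$, form $C_0$-semigroups. They determine $V$, because
$$E^{\varepsilon(f)}V_tE_{\varepsilon(g)}=P^{c_n,d_n}_{t_n}\cdots P^{c_1,d_1}_{t_1}\tag{1.1}$$
when $f,g$ take the values $c_i,d_i$ on consecutive intervals of lengths $t_i$.

A **quantum dynamical semigroup** (QDS) is a semigroup $T$ of normal completely positive (CP) contractions on $B(\mathfrak h)$ whose predual $S$ is a $C_0$-semigroup. We write $\mathcal L$ for the generator of $S$. The semigroup is **Markov** if $T_t(1)=1$.

A **Lindblad pair** $(K,L)$ consists of the generator $K$ of a contraction semigroup $P$ on $\mathfrak h$ and a linear map $L:D(K)\to\mathfrak h\otimes\mathsf l$ with
$$2\operatorname{Re}\langle x,Kx\rangle+\|Lx\|^2\le0.$$
It is **lossless** if equality always holds. For a locally bounded, weakly measurable family $Y=(Y_t)$ in $B(\mathfrak h)$, define $\Phi Y$ by
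$$\langle x,(\Phi Y)_tx\rangle=\int_0^t\langle LP_sx,(Y_{t-s}\otimes1)LP_sx\rangle\,ds,\qquad x\in D(K).$$
The map $\Phi$ is positive. Moreover $\Phi1\le1-P^*P$, with equality exactly for lossless pairs. Put
$$T^{(0)}_t(a)=P_t^*aP_t,\qquad T^{(n)}(a)=\Phi^nT^{(0)}(a),\qquad T^{\min}=\sum_{n\ge0}T^{(n)},\qquad Q=\lim_n\Phi^n1 .$$
The last limit is decreasing, and $Q_t$ gives the probability of infinitely many jumps by time $t$. The pair is **non-explosive** if $Q=0$. A QDS is **standard** if it equals $T^{\min}$ for some Lindblad pair [D, CF, SHW].

### 1.2 What was known

*Generators.* Cocycles with norm-continuous $P$ correspond to Hudson–Parthasarathy equations with bounded coefficients [HP, HL, LW1]. Journé [J] showed that a strongly continuous cocycle need not satisfy any such equation. Fagnola [F] treated weakly differentiable cocycles. Lindsay and Sinha gave an infinitesimal description when $P$ is holomorphic; see [L], which traces the problem to a question of Arveson from 1986–87.

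For arbitrary strongly continuous cocycles, Lindsay and Wills [LW2] gave a non-infinitesimal characterisation by matrix inequalities among the $P^{c,d}_t$. They also associated a block operator matrix with each cocycle, but this matrix need not be densely defined.

*Dilations.* Unitary dilations exist for bounded generators [HP, GLSW]. For unbounded generators, the general method of Mohari and Fagnola [M, F] needs common cores and conservativity of a second, dual semigroup. Das [Da] treats trace-symmetric semigroups.

Skeide [Sk] dilates every spatial Markov semigroup by a unitary cocycle, but his noise need not be a Fock noise and his cocycle is not shown to be adapted. He asks whether semigroups with unbounded Lindblad generators may resist Fock dilation because they are of type II.

*Standard form.* Non-standard semigroups exist [H, SHW]. Siemon, Holevo and Werner [SHW, §V] ask how standardness is related to Arveson's type I.

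### 1.3 Results

Let $G:(x,u)\mapsto(w,y)$ be a linear operator from a subspace of $\mathfrak h\oplus(\mathfrak h\otimes\mathsf k)$ to $\mathfrak h\oplus(\mathfrak h\otimes\mathsf l)$. Call it **passive** if
$$2\operatorname{Re}\langle x,w\rangle+\|y\|^2\le\|u\|^2,\tag{1.2}$$
and **lossless** if equality always holds. Call it **m-passive** if it is passive and $(x,u)\mapsto(\lambda x-w,u)$ is onto for some $\lambda>0$.

These are the scattering passive system nodes of control theory, and we borrow their Cayley transform from that subject [AN, St]. The essential point is that $D(G)$ need not be a direct sum, so $G$ need not be a block matrix.

Let $J_t(x,u)=x\otimes\Omega+t^{-1/2}u\otimes1_{[0,t)}$, an isometry into $\mathfrak h\otimes\mathcal F_t$. Given a cocycle $V$, define $w_t,y_t$ by
$$J_t^*V_tJ_t(x,\sqrt t\,u)=(x+tw_t,\sqrt t\,y_t).\tag{1.3}$$
The **weak derivative** $G_0(x,u)$ is the weak limit of $(w_t,y_t)$ as $t\downarrow0$, wherever this limit exists.

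**Theorem 1 (generators).** *The closure $G$ of $G_0$ is m-passive, and $V\mapsto G$ is a bijection from $(\mathsf k,\mathsf l)$-cocycles onto m-passive operators. The generator of $P^{c,d}$ is*
$$K^{c,d}x=w+E^cy,\quad (w,y)=G(x,x\otimes d),\quad\text{on } D_d=\{x:(x,x\otimes d)\in D(G)\}.\tag{1.4}$$
*The formula $C(x-\frac12w,u)=(x+\frac12w,y)$ gives in turn a bijection onto the contractions $C:\mathfrak h\oplus(\mathfrak h\otimes\mathsf k)\to\mathfrak h\oplus(\mathfrak h\otimes\mathsf l)$ for which $C(a,0)=(-a,0)$ implies $a=0$.*

Every m-passive $G$ determines two Lindblad pairs, by $G(x,0)=(Kx,Lx)$ and $G^*(x,0)=(K^*x,\tilde Lx)$.

**Theorem 2 (unitarity and dilation).** *Let $V$ have generator $G$.*

*(a) $V$ is isometric if and only if $G$ is lossless and $(K,L)$ is non-explosive.*

*(b) $V$ is unitary if and only if $C$ is unitary and both pairs are non-explosive.*

*(c) $V$ is the compression of a unitary $(\mathsf k\oplus\ell^2,\mathsf l\oplus\ell^2)$-cocycle on the same $\mathfrak h$ if and only if both pairs are non-explosive.*

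A Markov semigroup is of **type I** if the product system of its minimal $E_0$-dilation [Bh] is generated by units [A]. We include the one-dimensional product system.

**Theorem 3 (Lindblad form and unitary dilation).** *For a Markov semigroup $T$ the following are equivalent.*

1. *The rank-one projections in $D(\mathcal L)$ span a core for $\mathcal L$.*
2. *$T$ is standard.*
3. *$T$ is of type I.*
4. *$T_t(a)=E^\Omega U_t^*(a\otimes1)U_tE_\Omega$ for some unitary $(\ell^2,\ell^2)$-cocycle $U$.*

The implication (2)⇒(1) is due to Davies [D]. The equivalence (2)⇔(3) answers the question of [SHW]. The implications (2)⇒(3),(4) answer Skeide's question for all conservative minimal semigroups, with no condition on a dual semigroup.

A **CP flow** is a family of normal CP contractions $\phi_t:B(\mathfrak h)\to B(\mathfrak h\otimes\mathcal F_t(\mathsf k))$ with $\phi_0=\mathrm{id}$ and $\phi_{s+t}=(\phi_s\otimes\mathrm{id})\circ\phi_t$, whose vacuum semigroup $T^0$ is a QDS. Here
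$$T^d_t(a)=e^{-t\|d\|^2}E^{\varepsilon_t(d)}\phi_t(a)E_{\varepsilon_t(d)},\qquad d\in\mathsf k .$$

**Theorem 4 (Belavkin's form).** *A CP flow has the form $\phi_t(a)=V_t^*(a\otimes1)V_t$ for some $(\mathsf k,\mathsf l)$-cocycle $V$ if and only if every $T^d$ is standard. In that case, if $G(x,x\otimes d)=(w,y)$ and $G(x',x'\otimes d')=(w',y')$, then*
$$\frac d{dt}\Big|_{0}\langle x'\otimes\varepsilon_t(d'),\phi_t(a)\,x\otimes\varepsilon_t(d)\rangle=\langle x',aw\rangle+\langle w',ax\rangle+\langle y',(a\otimes1)y\rangle.\tag{1.5}$$

When $G$ is a block matrix, (1.5) is the stochastic Lindblad equation of [Be].

An **Evans–Hudson dilation** of $T$ is a $*$-homomorphic CP flow with vacuum semigroup $T$. We do not require it to satisfy a differential equation.

**Theorem 5 (limits of Fock dilation).**

*(a) There is a Markov semigroup with a unital Evans–Hudson dilation but no pure state in $D(\mathcal L)$. This dilation is not implemented by any cocycle.*

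*(b) There is a Markov semigroup with no Evans–Hudson dilation.*

We do not classify the non-standard semigroups, nor decide in general which of them have Evans–Hudson dilations.

## 2. Passive operators

We begin with two facts about a linear space of quadruples $(x,u;w,y)$ satisfying (1.2), which we call a passive relation.

First, put $z=\lambda x-w$. Since $2\operatorname{Re}\langle x,z\rangle\le\lambda\|x\|^2+\lambda^{-1}\|z\|^2$,
$$\lambda\|x\|^2+\|y\|^2\le\lambda^{-1}\|z\|^2+\|u\|^2.\tag{2.1}$$

Second:

**(SV)** *If the vectors $x$ that occur with $u=0$ are dense, the relation is single-valued.*

Indeed, if $(0,0;w,y)$ belongs to the relation, then $y=0$. Adding its complex multiples to an element $(x,0;\cdot,\cdot)$ and using (1.2) gives $w\perp x$, so $w=0$.

**Lemma 2.1.** *Let $G$ be m-passive.*

*(a) $(K,L)$ is a Lindblad pair, surjectivity holds for every $\lambda>0$, and $G$ is closed and densely defined.*

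*(b) The operator $K^{c,d}-\frac12(\|c\|^2+\|d\|^2)$ defined by (1.4) generates a contraction semigroup.*

*(c) $\mathcal D=\operatorname{span}\{(x,x\otimes d):d\in\mathsf k,\ x\in D_d\}$ is a core for $G$.*

*(d) For $\tau>0$, the formula*
$$C_\tau(x-\tfrac\tau2w,\sqrt\tau\,u)=(x+\tfrac\tau2w,\sqrt\tau\,y)$$
*defines a contraction on the whole space, which is isometric if and only if $G$ is lossless. The map $G\mapsto C=C_1$ is a bijection onto the contractions described in Theorem 1.*

*(e) $G^*$ is m-passive, with transforms $C_\tau^*$.*

*Proof.* (a) The operator $K$ is dissipative and $\lambda-K$ is onto. By the Lumer–Phillips theorem in Hilbert space, $K$ is densely defined and generates a contraction semigroup. Every $u$ occurs in some $(x,u)\in D(G)$, and we may add any element of $D(K)$ to $x$. This gives density, and surjectivity for all $\lambda>0$. By (2.1), the map $(x,u)\mapsto(\lambda x-w,u)$ is an isomorphism from $D(G)$, with the graph norm, onto $\mathfrak h\oplus(\mathfrak h\otimes\mathsf k)$. So $G$ is closed.

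(b) By (1.2),
$$2\operatorname{Re}\langle x,K^{c,d}x\rangle\le\|d\|^2\|x\|^2-\|y\|^2+2\|c\|\|x\|\|y\|\le(\|c\|^2+\|d\|^2)\|x\|^2 .$$
Let $\Sigma_\lambda$ be the map $(z,u)\mapsto(x,y)$. The equation $(\lambda-K^{c,d})x=f$ is solved by a fixed point of
$$(x,y)\mapsto\Sigma_\lambda(f+E^cy,\ x\otimes d).$$
By (2.1), this map is a strict contraction for the norm $(\lambda\|x\|^2+\|y\|^2)^{1/2}$ once $\lambda>\max(\|c\|^2,\|d\|^2)$. Apply Lumer–Phillips again.

(c) The image of $\mathcal D$ under the isomorphism in (a) contains $\mathfrak h\oplus0$. Its second coordinates are dense, because each $D_d$ is dense by (b). So the image is dense.

(d) The first sentence follows from (a) and the identity $\|x+\frac\tau2w\|^2-\|x-\frac\tau2w\|^2=2\tau\operatorname{Re}\langle x,w\rangle$.

Conversely, a contraction $C:(a,u)\mapsto(b,y)$ defines a passive relation by $x=\frac12(a+b)$ and $w=b-a$, and this relation has the surjectivity property for $\lambda=2$. It is single-valued exactly when $C(a,0)=(-a,0)$ forces $a=0$.

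(e) Expanding inner products shows that
$$C_\tau^*(x'-\tfrac\tau2w',\sqrt\tau\,u')=(x'+\tfrac\tau2w',\sqrt\tau\,y')$$
holds if and only if $\langle x',w\rangle+\langle u',y\rangle=\langle w',x\rangle+\langle y',u\rangle$ on the graph of $G$. This says $G^*(x',u')=(w',y')$. ∎

By (e) and (a), the first component of $G^*(\cdot,0)$ is a generator. It is contained in $K^*$, so it equals $K^*$.

## 3. Proof of Theorem 1

From now on $\tau$ runs through the numbers $2^{-n}$. We use two elementary observations.

**(W)** *Let $A$ generate a $C_0$-semigroup. If $t^{-1}(e^{tA}x-x)\to v$ weakly along some filter converging to $0$, then $x\in D(A)$ and $Ax=v$.*

This follows by testing against $D(A^*)$.

**(Dy)** *A family satisfying the definition of a cocycle at dyadic times extends uniquely to a cocycle.*

Indeed, its dyadic semigroups $P^{c,d}$ are exponentially bounded and strongly continuous at $0$, so they extend to $C_0$-semigroups. Exponential vectors are linearly independent, so (1.1) defines a sesquilinear form for arbitrary lengths $t_i$. On finite linear combinations, both the form and the norms are continuous in the $t_i$. Hence the bound $1$ persists. The cocycle identity follows from (1.1).

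### Step 1: every m-passive operator generates a cocycle

We use repeated interactions, as in [AP]. For $t=m\tau$, let $V_t^{(\tau)}$ be the product of $m$ copies of $J_\tau C_\tau J_\tau^*$ acting on consecutive intervals. It is a contraction.

For dyadic step functions and small $\tau$, it satisfies (1.1) with $P_s^{c,d}$ replaced by $(Z_\tau^{c,d})^{s/\tau}$, where
$$Z_\tau^{c,d}x=\begin{bmatrix}1&\sqrt\tau E^c\end{bmatrix}C_\tau(x,\sqrt\tau\,x\otimes d),\qquad \|Z_\tau^{c,d}\|\le e^{\tau(\|c\|^2+\|d\|^2)/2}.$$

Take $x\in D_d$, let $(w,y)=G(x,x\otimes d)$, and put $x_\tau=x-\frac\tau2w$. Then
$$(x_\tau,\sqrt\tau\,x_\tau\otimes d)=(x-\tfrac\tau2w,\sqrt\tau\,x\otimes d)+O(\tau^{3/2}),$$
and therefore
$$Z_\tau^{c,d}x_\tau=x+\tfrac\tau2w+\tau E^cy+O(\tau^{3/2})=x_\tau+\tau K^{c,d}x+O(\tau^{3/2}).$$

The Trotter–Kurtz theorem [EK, Theorem 1.6.5] states the following. Suppose $Z_\tau$ are contractions, $A$ generates a contraction semigroup, and each $x\in D(A)$ is a limit of vectors $x_\tau$ with $\tau^{-1}(Z_\tau-1)x_\tau\to Ax$. Then $Z_\tau^{\lfloor t/\tau\rfloor}\to e^{tA}$ strongly.

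After rescaling, Lemma 2.1(b) thus gives
$$(Z_\tau^{c,d})^{t/\tau}\to e^{tK^{c,d}}\quad\text{strongly}.\tag{3.1}$$
So $V_t^{(\tau)}$ converges weakly for dyadic $t$. By (Dy), the limit extends to a cocycle $V^G$ whose semigroups have generators $K^{c,d}$. These generators determine $G$ on the core $\mathcal D$, so $G\mapsto V^G$ is injective.

### Step 2: every cocycle arises in this way

Let $V$ be a cocycle, and let $A^{c,d}$ be the generator of $P^{c,d}$. We first claim that, for $u=x\otimes d$ in (1.3),
$$t^{-1}(P_t^{c,d}x-x)-(w_t+E^cy_t)\to0\quad\text{weakly}.\tag{3.2}$$
This is an estimate of the kind used in [LW2, §1].

Let $r_t(c)$ be the part of $\varepsilon_t(c)$ with at least two particles. It is orthogonal to $\Omega$ and has norm $O(t)$. Since $P_t\to1$ and $V_t$ is contractive, both $V_t(x\otimes\Omega)-x\otimes\Omega$ and $V_t^*(z\otimes\Omega)-z\otimes\Omega$ tend to $0$. Hence the terms of $\langle z\otimes\varepsilon_t(c),V_t\,x\otimes\varepsilon_t(d)\rangle$ that contain $r_t(c)$ or $r_t(d)$ are $o(t)$. The remaining term is $\langle z,x+t(w_t+E^cy_t)\rangle$. This proves (3.2).

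Contractivity in (1.3) gives
$$2\operatorname{Re}\langle x,w_t\rangle+\|y_t\|^2\le\|u\|^2.$$
So $y_t$ is bounded near $0$ whenever $w_t$ converges weakly. Fix an ultrafilter $\mathcal U$ on $(0,1]$ converging to $0$. On the subspace where $w_t$ converges weakly, define
$$G_1(x,u)=\big(\lim w_t,\ \lim_{\mathcal U}y_t\big),$$
both limits being weak. This is a passive linear extension of $G_0$.

By (3.2), if $x\in D(A^{0,d})$ then $(x,x\otimes d)\in D(G_1)$, with $w=A^{0,d}x$. So the range of $(x,u)\mapsto(x-w,u)$ contains $\mathfrak h\oplus0$ and has dense second coordinates. It is therefore dense. By (2.1) and (SV), the closure $G$ of $G_1$ is an m-passive operator.

Define $K^{c,d}$ from this $G$. We have $A^{0,d}\subset K^{0,d}$, and both are generators, so $D(A^{0,d})=D_d$. For $x\in D_d$, (3.2) shows that $t^{-1}(P_t^{c,d}x-x)\to K^{c,d}x$ weakly along $\mathcal U$. By (W), $K^{c,d}\subset A^{c,d}$, and so these generators are equal. Thus $V=V^G$.

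Now (3.2) shows that on $\mathcal D$ each $E^cy_t$ converges weakly as $t\downarrow0$. Since $y_t$ is bounded, it converges weakly too. Hence $G|_{\mathcal D}\subset G_0\subset G$, and $\overline{G_0}=G$. Together with Lemma 2.1(d), this proves Theorem 1. ∎

**Example.** Let $\mathfrak h=L^2(\mathbb R_+;\ell^2)$ and $\mathsf k=\mathsf l=\mathbb C$, and let $B:\mathfrak h\to\ell^2$ be unitary. The operator
$$G(x,u)=(-x',0),\qquad x\in H^1,\quad x(0)=Bu,$$
is m-passive. Here $D_d\cap D_{d'}=\{0\}$ for $d\ne d'$. The noise acts only through a boundary condition, which no coefficient matrix on a common domain can describe.

Theorem 1 also gives an existence theorem with no core hypothesis. Let $\Delta$ be the projection onto the summand $\mathfrak h\otimes\mathsf k$.

**Corollary 3.1.** *Let $D\subset\mathfrak h$ be a dense subspace. Let $F$ be defined on the algebraic tensor product $D\odot(\mathbb C\oplus\mathsf k)$, with $2\operatorname{Re}\langle\xi,F\xi\rangle+\|\Delta F\xi\|^2\le0$. Then $dX=X\,d\Lambda_F$, $X_0=1$, has a weak solution that is a strongly continuous left contraction cocycle. Such solutions correspond bijectively to the m-passive extensions of $F+\Delta$.*

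*Proof.* Left cocycles are the time reversals of ours, and satisfy (1.1) in the opposite order. So the weak equation on exponential vectors of step functions says exactly that
$$K^{c,d}\supset E^{(1,c)}(F+\Delta)E_{(1,d)}\quad\text{for all }c,d.$$
This means $G\supset F+\Delta$. The hypothesis says that $F+\Delta$ is passive. Extend its Cayley transform to a contraction on the whole space. By (SV), the corresponding relation is an m-passive operator. ∎

## 4. Proof of Theorem 2

For $\mathsf k=0$, m-passive operators are just Lindblad pairs. The next lemma identifies their cocycles with the familiar quantum jump expansion. Let $N$ be the number operator.

**Lemma 4.1.** *Let $V$ be the $(0,\mathsf l)$-cocycle generated by $(K,L)$. Then $V_t^*(a\otimes1_{N=n})V_t=T_t^{(n)}(a)$. Consequently a QDS is standard if and only if it equals $V_t^*(\cdot\otimes1)V_t$ for some $(0,\mathsf l)$-cocycle.*

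*Proof.* Let $f$ be a step function on $[0,t)$, let $x\in D(K)$, and put $Y(s)=E^{\varepsilon(f(s+\cdot))}V_{t-s}$. We have $K^{c,0}=K+E^cL$ on $D(K)$. So $s\mapsto Y(s)P_sx$ is continuous and piecewise $C^1$, with derivative $-Y(s)E^{f(s)}LP_sx$. Hence
$$E^{\varepsilon(f)}V_tx=P_tx+\int_0^tY(s)E^{f(s)}LP_sx\,ds.$$

Decompose Fock space by the time of the first particle:
$$\mathcal F_t(\mathsf l)=\mathbb C\Omega\oplus\int_{[0,t]}^\oplus\mathsf l\otimes\mathcal F_{t-s}(\mathsf l)\,ds .$$
Then $\varepsilon(f)$ becomes $1\oplus\big(f(s)\otimes\varepsilon(f(s+\cdot))\big)_s$. The preceding identity therefore says
$$V_tx=P_tx\ \oplus\ \big((V_{t-s}\otimes1_{\mathsf l})LP_sx\big)_{s\in[0,t]}.\tag{4.1}$$
The first claim follows by induction on $n$. The second follows from Theorem 1. ∎

By monotone convergence, $T^{\min}(a)=T^{(0)}(a)+\Phi T^{\min}(a)$ and $Q=\Phi Q$. The first identity shows that if $T^{\min}$ is Markov, the pair is lossless. For a lossless pair, iterating $1=T^{(0)}(1)+\Phi1$ gives $Q_t=1-T_t^{\min}(1)$. Thus
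$$T^{\min}\text{ is Markov}\iff(K,L)\text{ is lossless and non-explosive}.\tag{4.2}$$

**Lemma 4.2.** *If a lossless pair has $\delta:=\sup_{s\le t}\|Q_s\|<1$ for some $t>0$, it is non-explosive.*

*Proof.* On $[0,t]$ we have $Q=\Phi^nQ\le\delta\,\Phi^n1\to\delta Q$. So $Q=0$ and $T_s^{\min}(1)=1$ there. The semigroup law extends this to all times. ∎

The next lemma says that sending lost probability to one fixed state cannot create an explosion.

**Lemma 4.3.** *Let $(K,L)$ be non-explosive, let $x_0$ be a unit vector, and let $j:D(K)\to\ell^2$ be linear. If $L'x=Lx\oplus(x_0\otimes jx)$ makes $(K,L')$ a lossless pair, then $(K,L')$ is non-explosive.*

*Proof.* Its map $\Phi'$ equals $\Phi+\Psi$, where
$$\langle x,(\Psi Y)_tx\rangle=\int_0^t\|jP_sx\|^2\langle x_0,Y_{t-s}x_0\rangle\,ds.$$
Since $Q'_s\le1-P_s^*P_s$, we can choose $t>0$ with $\delta:=\sup_{s\le t}\langle x_0,Q'_sx_0\rangle<1$. On $[0,t]$,
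$$Q'=\Phi Q'+\Psi Q'\le\Phi Q'+\delta\,\Psi1\le\Phi Q'+\delta(1-\Phi1).$$
So $Q'-\delta\le\Phi(Q'-\delta)$. Iterating gives $Q'-\delta\le\Phi^n1\to0$. Apply Lemma 4.2. ∎

**Proof of Theorem 2(a).** For $d\in\mathsf k$, the family
$$V_t^d=e^{-t\|d\|^2/2}V_tE_{\varepsilon_t(d)}$$
is a $(0,\mathsf l)$-cocycle. By (1.4), its Lindblad pair is $x\mapsto(w-\frac12\|d\|^2x,\ y)$ on $D_d$. This pair is lossless exactly when equality holds in (1.2) at all vectors $(x,x\otimes d)$ with $x\in D_d$.

The null vectors of a nonnegative form make up a subspace, and $\mathcal D$ is a core. So $G$ is lossless if and only if all these pairs are. Likewise, the vectors on which a contraction is isometric form a closed subspace. So, by the cocycle identity, $V$ is isometric if and only if every $V^d$ is.

Necessity now follows from (4.2).

Conversely, under the stated conditions $V^0$ is isometric. Hence the positive contraction $1-V_t^*V_t$ annihilates $\mathfrak h\otimes\Omega$, and
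$$\|1-(V_t^d)^*V_t^d\|\le e^{-t\|d\|^2}\|\varepsilon_t(d)-\Omega\|^2=1-e^{-t\|d\|^2}<1.$$
By Lemma 4.2, every $V^d$ is isometric.

**Proof of (b).** Let $R_t$ be time reversal on $\mathcal F_t$. Journé's dual $\tilde V_t=R_tV_t^*R_t$ is an $(\mathsf l,\mathsf k)$-cocycle with semigroups $(P_t^{c,d})^*$. By Lemma 2.1(e) and (3.1), the cocycle generated by $G^*$ has the same semigroups. So $\tilde V$ has generator $G^*$. Apply (a) to $V$ and $\tilde V$.

**Proof of (c).** Suppose $V$ is the compression of a unitary cocycle. By (1.4), the latter has a pair $(K,L')$ with $L$ a component of $L'$. Hence $\Phi^n1\le(\Phi')^n1\to0$. The same argument applies to the duals.

For the converse, put $H_{\rm in}=\mathfrak h\oplus(\mathfrak h\otimes\mathsf k)$ and $H_{\rm out}=\mathfrak h\oplus(\mathfrak h\otimes\mathsf l)$. Add an identity to the Halmos dilation of $C$:
$$C'=\begin{bmatrix}C&(1-CC^*)^{1/2}\\(1-C^*C)^{1/2}&-C^*\end{bmatrix}\oplus1_{\ell^2}.$$
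This is a unitary from $H_{\rm in}\oplus(H_{\rm out}\oplus\ell^2)$ onto $H_{\rm out}\oplus(H_{\rm in}\oplus\ell^2)$.

Fix a unit vector $x_0\in\mathfrak h$, and identify each of the two bracketed spaces with $\mathfrak h\otimes\ell^2$ as follows. Embed its first summand in $x_0\otimes\ell^2$ with infinite codimension, and map its summand $\ell^2$ onto the orthogonal complement of the image.

By Theorem 1, $C'$ now defines a $(\mathsf k\oplus\ell^2,\mathsf l\oplus\ell^2)$-cocycle $U$. Since $C'$ compresses to $C$, the cocycles $U$ and $V$ have the same $K^{c,d}$ for $c\in\mathsf l$ and $d\in\mathsf k$. So $U$ compresses to $V$.

By our choice of identifications, the two pairs of $U$ have the form
$$\big(K,\ L\oplus(x_0\otimes j)\big),\qquad\big(K^*,\ \tilde L\oplus(x_0\otimes\tilde\jmath)\big).$$
They are lossless because $C'$ is unitary, and non-explosive by Lemma 4.3. By (b), $U$ is unitary. ∎

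## 5. Proofs of Theorems 3 and 4

### 5.1 The product system of a flow

Let $\phi$ be a CP flow; a QDS is the case $\mathsf k=0$. We use the inductive limit construction of [BS] at dyadic times only, which avoids questions of measurability.

Take minimal Stinespring representations
$$\phi_\tau(a)=A_\tau^*(a\otimes1)A_\tau,\qquad A_\tau:\mathfrak h\otimes\mathcal F_\tau(\mathsf k)\to\mathfrak h\otimes X_\tau.$$
The operator $A_\tau^{[\tau]}A_\tau$ also represents $\phi_{2\tau}$. So there is an isometry $X_{2\tau}\to X_\tau\otimes X_\tau$ carrying $A_{2\tau}$ to it. For dyadic $t$, let $\mathcal E_t$ be the inductive limit of the spaces $X_\tau^{\otimes t/\tau}$.

The spaces $\mathcal E_t$ are separable, and $\mathcal E_{s+t}=\mathcal E_s\otimes\mathcal E_t$ associatively. We obtain contractions $W_t:\mathfrak h\otimes\mathcal F_t(\mathsf k)\to\mathfrak h\otimes\mathcal E_t$ with
$$W_{s+t}=W_t^{[s]}W_s,\qquad\phi_t(a)=W_t^*(a\otimes1)W_t.$$
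Put $W_t^d=e^{-t\|d\|^2/2}W_tE_{\varepsilon_t(d)}$.

Call a dyadic family of vectors or operators **multiplicative** if $u_{s+t}=u_s\otimes u_t$. A **unit** of $\mathcal E$ is a multiplicative family $u_t\in\mathcal E_t$ such that
$$\|W_t^0x-x\otimes u_t\|\to0\quad(t\to0)\qquad\text{for all }x\in\mathfrak h.$$
Let $p_t$ be the projection onto the closed span of the tensor products of units in $\mathcal E_t$. It is multiplicative.

**Lemma 5.1.** *Suppose $\mathcal E$ has a unit. Then there are a space $\mathsf l$ and multiplicative partial isometries $\Gamma_t:\mathcal E_t\to\mathcal F_t(\mathsf l)$ with initial projections $p_t$. They send each unit to a family $e^{t\alpha}\varepsilon_t(c)$, and some unit $\omega$ to $\Omega$. The family $V_t=(1\otimes\Gamma_t)W_t$ extends to a cocycle.*

*Proof.* This is Arveson's covariance argument [A]. Units $u,v$ satisfy $\|u_t\|\to1$ and $\|u_t-v_t\|\to0$. So $\langle u_t,v_t\rangle=e^{t\gamma(u,v)}$ for a constant $\gamma(u,v)$. Rescale one unit $\omega$ to have norm $1$. The kernel
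$$\gamma(u,v)-\gamma(u,\omega)-\gamma(\omega,v)=\lim_{t\to0}t^{-1}\langle u_t-\omega_t,v_t-\omega_t\rangle$$
is positive definite. It therefore equals $\langle c_u,c_v\rangle$ for a total family $(c_u)$ in some Hilbert space $\mathsf l$.

The assignment $u_t\mapsto e^{t\gamma(\omega,u)}\varepsilon_t(c_u)$ preserves inner products. Extend it to tensor products, and by zero on $\ker p_t$, to obtain $\Gamma_t$. The space $\mathsf l$ is separable because $\mathcal E_1$ is. Finally $E^\Omega V_tE_\Omega=E^{\omega_t}W_t^0\to1$ strongly, so (Dy) applies. ∎

For $z\in\mathfrak h$, write $\langle z|:\mathfrak h\otimes H\to H$ for the partial inner product.

**Lemma 5.2.** *Fix $d$. Let $V$ be a $(0,\mathsf l)$-cocycle and $T'_t=V_t^*(\cdot\otimes1)V_t$. Suppose $T_t^d-T'_t$ is CP for all $t$. Then there are multiplicative contractions $\Theta_t:\mathcal E_t\to\mathcal F_t(\mathsf l)$ with $(1\otimes\Theta_t)W_t^d=V_t$. If $T'=T^d$, then also $(1\otimes\Theta_t^*)V_t=W_t^d$.*

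*Proof.* Let $Y_\tau\subset\mathcal E_\tau$ be the closed span of the vectors $\langle z|W_\tau^dx$. Their inner products are $\langle x,T_\tau^d(|z\rangle\langle z'|)x'\rangle$. By the domination hypothesis,
$$\theta_\tau:\ \langle z|W_\tau^dx\mapsto\langle z|V_\tau x$$
defines a contraction on $Y_\tau$. Extend it by zero on $Y_\tau^\perp$.

For an orthonormal basis $(b_i)$ of $\mathfrak h$, the cocycle identity reads
$$\langle z|W^d_{2\tau}x=\sum_i\langle b_i|W_\tau^dx\otimes\langle z|W_\tau^db_i,$$
and similarly for $V$. So $Y_{2\tau}\subset Y_\tau\otimes Y_\tau$, and $\theta_\tau\otimes\theta_\tau$ agrees with $\theta_{2\tau}$ on $Y_{2\tau}$. Hence the strong limit $\Theta_t=\lim_\tau\theta_\tau^{\otimes t/\tau}$ exists and has the required properties.

If $T'=T^d$, then $\Theta_t$ is a partial isometry whose initial space contains all the vectors $\langle z|W_t^dx$. This gives the last claim. ∎

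### 5.2 Proof of Theorem 4

If $\phi$ is implemented by $V$, then $T^d$ is implemented by $V^d$. So $T^d$ is standard by Lemma 4.1.

Conversely, suppose every $T^d$ is standard. Apply Lemma 5.2 with $T'=T^d$ and a $(0,\mathsf l)$-cocycle $V'$ implementing it. The families $\Theta_t^*\varepsilon_t(c)$ are units, because $\|W_t^d-W_t^0\|\to0$ and
$$W_t^dx-x\otimes\Theta_t^*\varepsilon_t(c)=(1\otimes\Theta_t^*)\big(V'_tx-x\otimes\varepsilon_t(c)\big)\to0.$$
Their tensor products span a dense subspace of the range of $\Theta_t^*$. So $(1\otimes p_t)W_t^d=W_t^d$ for every $d$. By the cocycle identity and the totality of exponential vectors of dyadic step functions, $(1\otimes p_t)W_t=W_t$.

The cocycle of Lemma 5.1 therefore implements $\phi_t$ at dyadic times. A flow is determined by the semigroups $E^{\varepsilon_t(d')}\phi_t(\cdot)E_{\varepsilon_t(d)}$. These lie within $O(\sqrt t)$ of $T_t^0$ in norm, so their preduals are $C_0$-semigroups. Agreement at dyadic times thus implies agreement at all times.

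Finally, apply (4.1) to $V^d$ and $V^{d'}$, and differentiate the inner product at $t=0$. The vacuum components give the first two terms of (1.5), and the integral gives the third. ∎

### 5.3 Units from pure states

Let $T$ be Markov and $\mathsf k=0$. Fix a unit vector $\psi$ and put $e_t=\langle\psi|W_t\psi\in\mathcal E_t$. Then $\|e_t\|\le1$, and
$$\langle x\otimes e_t,W_tx\rangle=\langle\psi,T_t(|\psi\rangle\langle x|)x\rangle\to\|x\|^2.$$
Hence
$$\|W_tx-x\otimes e_t\|\to0\qquad(x\in\mathfrak h).\tag{5.1}$$

The next lemma builds units by a Trotter product, in the spirit of [LS].

**Lemma 5.3.** *Suppose $g_\tau\in\mathcal E_\tau$ satisfy $\|g_\tau\|\le1+O(\tau)$ and $E^{g_\tau}W_\tau\psi=\psi+\tau v+o(\tau)$. Then, along a subsequence, $g_\tau^{\otimes t/\tau}$ converges weakly for every dyadic $t$. The limit $u$ is a unit, and $E^{u_t}W_t\psi=\psi+tv+o(t)$.*

*Proof.* Put $Z_\tau=E^{g_\tau}W_\tau$. For $s=m\tau\le1$ we have $Z_\tau^m=E^{g_\tau^{\otimes m}}W_s$ and $\|g_\tau^{\otimes m}\|\le1+O(s)$. Telescoping gives
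$$Z_\tau^m\psi-\psi=\tau\sum_{i<m}Z_\tau^i(v+r_\tau),\qquad r_\tau\to0.\tag{5.2}$$
So $\langle g_\tau^{\otimes m},e_s\rangle=\langle\psi,Z_\tau^m\psi\rangle=1+O(s)$. It follows that
$$\|g_\tau^{\otimes m}-e_s\|^2=O(s)\quad\text{uniformly in }\tau.\tag{5.3}$$

A diagonal argument gives weak limits $u_t$. They are multiplicative, since tensor products of bounded weakly convergent sequences converge weakly. By (5.3) and (5.1), $u$ is a unit.

The same two estimates show that $\sup\{\|Z_\tau^iv-v\|:i\tau\le t\}\to0$ as $t\to0$. Passing to the limit in (5.2) gives the last claim. ∎

### 5.4 Proof of Theorem 3

By (4.1), the predual $S'$ of a minimal semigroup satisfies, for $x\in D(K)$,
$$S'_t(|x\rangle\langle x|)=|P_tx\rangle\langle P_tx|+\int_0^tS'_{t-s}\big(\operatorname{tr}_{\mathsf l}|LP_sx\rangle\langle LP_sx|\big)\,ds.$$
So $|x\rangle\langle x|$ lies in the domain of its generator $\mathcal L'$, and
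$$\mathcal L'(|x\rangle\langle x|)=|Kx\rangle\langle x|+|x\rangle\langle Kx|+\operatorname{tr}_{\mathsf l}|Lx\rangle\langle Lx|.\tag{5.4}$$

**(1)⇒(2).** Let $\rho=|\psi\rangle\langle\psi|$ be a rank-one projection in $D(\mathcal L)$. Then
$$E^{e_\tau}W_\tau\psi=S_\tau(\rho)\psi=\psi+\tau\mathcal L(\rho)\psi+o(\tau).$$
Lemma 5.3, with $g_\tau=e_\tau$, gives a unit $u$.

Since units exist, we may fix, once for all $\psi$, the unit $\omega$ and the cocycle $V$ of Lemma 5.1. Let $(K,L)$ be the pair of $V$. Let $T'$ be its minimal semigroup, with predual $S'$ and predual generator $\mathcal L'$. At dyadic times,
$$T'_t(a)=W_t^*(a\otimes p_t)W_t,\qquad P_t=E^{\omega_t}W_t.$$

We have $E^{u_t}W_t=e^{t\bar\alpha}P_t^{c,0}$ for some $\alpha$ and $c$. Lemma 5.3 and (W) give $\psi\in D(K^{c,0})=D(K)$. So $\rho\in D(\mathcal L')$. Put $\sigma=\mathcal L\rho-\mathcal L'\rho$. We show that $\sigma=0$.

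For $\eta\in\mathfrak h$, let $f_\tau=(1-p_\tau)\langle\eta|W_\tau\psi$. Then
$$E^{f_\tau}W_\tau\psi=(S_\tau-S'_\tau)(\rho)\,\eta=\tau\sigma\eta+o(\tau),\qquad \|f_\tau\|^2=\langle\eta,(S_\tau-S'_\tau)(\rho)\eta\rangle=O(\tau).$$
Also $f_\tau\perp\omega_\tau$. So Lemma 5.3 applies to $g_\tau=\omega_\tau+f_\tau$, with $v=K\psi+\sigma\eta$. The resulting unit $u'$ is fixed by $p_t$, like every unit. Therefore
$$u'_t=p_tu'_t=\operatorname{w-lim}\,(p_\tau g_\tau)^{\otimes t/\tau}=\omega_t .$$
Comparing derivatives gives $K\psi+\sigma\eta=K\psi$. So $\sigma=0$.

Thus the generators $\mathcal L$ and $\mathcal L'$ agree on a core for $\mathcal L$, and $T=T'$.

**(2)⇒(1).** It suffices to show that $(1-\mathcal L)\operatorname{span}\{|x\rangle\langle x|:x\in D(K)\}$ is dense. Suppose $a\in B(\mathfrak h)$ annihilates this space.

Differentiate $s\mapsto e^{t-s}\langle P_sx,aP_sx\rangle$ and use (5.4). This shows that $Y_t=e^ta$ satisfies $Y=T^{(0)}(a)+\Phi Y$. Since $\Phi^n1\to0$, iteration gives $e^ta=T_t(a)$. As $T_t$ is contractive, $a=0$.

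**(2)⇒(4).** The $(0,\mathsf l)$-cocycle $V$ of $(K,L)$ is isometric, and $(K,L)$ is non-explosive by (4.2). Its dual pair has $\tilde L=0$, because $\mathsf k=0$, so that pair is non-explosive too. Theorem 2(c) gives a unitary cocycle $U$ compressing to $V$. Since $V_t$ is isometric, $U_tE_\Omega=V_t$. Finally, identify $\mathsf l\oplus\ell^2$ with $\ell^2$.

**(4)⇒(3).** Let $\sigma_t$ be the ampliated CCR flow on $B(\mathfrak h\otimes\mathcal F_\infty)$. Its cocycle perturbation $b\mapsto U_t^*\sigma_t(b)U_t$ has the Fock product system [A], and it dilates $T$ on the corner $\mathfrak h\otimes\Omega$. The product system of any such dilation contains that of $T$ [Bh; Sk, §2.2].

The projections onto a subsystem are multiplicative, so they send Fock units to units or to zero. Tensor products of these images span the subsystem. Hence $T$ is of type I.

**(3)⇒(2).** Let $\alpha$ be the minimal dilation, acting on $B(\mathcal H)$ with $\mathfrak h\subset\mathcal H$. Its product system consists of the spaces
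$$\mathcal I_t=\{X:\alpha_t(b)X=Xb\text{ for all }b\}.$$
Each $X^*$ leaves $\mathfrak h$ invariant. The formula $E^XV_t=X^*|_{\mathfrak h}$ defines isometries $V_t:\mathfrak h\to\mathfrak h\otimes\mathcal I_t$ that satisfy the cocycle identity. They implement $T$, since $\alpha_t(b)=\sum_iX_ibX_i^*$ for an orthonormal basis $(X_i)$ of $\mathcal I_t$.

By Arveson's classification [A], a type I product system is isomorphic to $(\mathcal F_t(\mathsf l))$ for some $\mathsf l$, and $\Omega$ corresponds to a strongly continuous semigroup of isometries on $\mathcal H$. So $V$ is a $(0,\mathsf l)$-cocycle. By Lemma 4.1, $T$ is standard. ∎

## 6. Proof of Theorem 5

### (a) A dilation that is not implemented by a cocycle

We use a quantum version of Blackwell's chain [Bl]. Let $\mathfrak h=\bigotimes_{n\ge1}\mathbb C^2$, with reference vector $e_0$ in each factor, and let $\mathsf k=\bigoplus_n\mathbb C^2$.

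On the $n$th factor take the bounded Lindblad generator with jump operators $|e_1\rangle\langle e_0|$ and $2^{n/2}|e_0\rangle\langle e_1|$. Let $j^n$ be the unital homomorphic flow given by its Hudson–Parthasarathy unitary. Then $j_t=\bigotimes_nj_t^n$ is a representation of the UHF algebra $\bigotimes_nM_2$ on $\mathfrak h\otimes\mathcal F_t(\mathsf k)$.

Consider a vector that equals $e_0\otimes\Omega$ in all factors $n>m$. The functional it induces through $j_t$ has the form
$$\rho_{\le m}\otimes\bigotimes_{n>m}\operatorname{diag}(1-q_n(t),\,q_n(t)),\qquad q_n(t)\le\min(t,2^{-n}).$$
Since $\sum_nq_n(t)<\infty$, this is given by a trace-class operator on $\mathfrak h$. Such vectors are dense, so $j_t$ extends to a normal representation of $B(\mathfrak h)$. The flow identity extends by normality.

Since $\sum_nq_n(t)\to0$ as $t\to0$, the predual of the vacuum semigroup is continuous on a dense set of states, and hence is a $C_0$-semigroup.

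Suppose a rank-one projection $\rho=|\psi\rangle\langle\psi|$ lies in $D(\mathcal L)$. Write $\mathcal L=\mathcal L_{\le m}+\mathcal L_{>m}$, where the first term is bounded and the second generates the evolution of the remaining factors. Then $\langle\psi,\mathcal L_{>m}(\rho)\psi\rangle\le0$.

Each jump operator $M$ contributes $\|M\psi\|^2-|\langle\psi,M\psi\rangle|^2\ge0$ to $-\langle\psi,\mathcal L_{\le m}(\rho)\psi\rangle$. The numerical radius of $|e_0\rangle\langle e_1|$ is $\frac12$, so the two operators of one factor together contribute at least $1-2\cdot\frac14=\frac12$. Thus
$$-\langle\psi,\mathcal L(\rho)\psi\rangle\ge m/2\quad\text{for all }m,$$
which is absurd.

By Theorem 3 the vacuum semigroup is not standard. By Theorem 4 no cocycle implements $j$. ∎

### (b) A semigroup with no Evans–Hudson dilation

On $\mathfrak h=\ell^2(\mathbb N_0)$ take the lossless pair
$$Ke_n=-2^{n-1}e_n,\qquad Le_n=2^{n/2}e_{n+1}.$$
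On diagonal states, $T^{\min}$ is the pure birth process $X$ with rates $2^n$. We start $X$ at $0$. Its explosion time $\zeta$ satisfies $\Pr(\zeta\le t)>0$ for every $t>0$.

Let $T$ be the Markov semigroup that returns to $e_0$ upon explosion, as constructed in [H; SHW, §IV]. It satisfies the renewal equation
$$T_t(a)=T_t^{\min}(a)+\int_0^t\mu_{t-s}(a)\,dQ_s,\qquad\mu_r(a)=\langle e_0,T_r(a)e_0\rangle.\tag{6.1}$$
This semigroup is of the kind used there to disprove standardness. We show that it has no Evans–Hudson dilation.

**A variance bound.** Put $a=|e_1\rangle\langle e_0|$ and $\operatorname{Var}_\mu(b)=\mu(b^*b)-|\mu(b)|^2$. As $r,s\to0$ we have $T_s(a)e_0\to e_1$ and $\|\mu_r-\mu_0\|\to0$. So we can fix a dyadic $t>0$ with $\operatorname{Var}_{\mu_r}(T_s(a))\ge\frac12$ for all $r,s\le t$. We claim that
$$v:=T_\tau(b^*b)-T_\tau(b)^*T_\tau(b)\ge\tfrac12Q_\tau\qquad\text{for }b=T_s(a),\ \ s,\tau\le t.\tag{6.2}$$

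Put $\beta=T_\tau(b)$. For a CP map $\Lambda$, the operator
$$\Lambda(b^*b)-\Lambda(b)^*\beta-\beta^*\Lambda(b)+\beta^*\Lambda(1)\beta$$
is positive and additive in $\Lambda$. For $\Lambda=T_\tau$ it equals $v$. For $\Lambda=\mu(\cdot)q$, with $\mu$ a state and $q\ge0$, it equals
$$\operatorname{Var}_\mu(b)\,q+(\mu(b)-\beta)^*q\,(\mu(b)-\beta).$$
Now (6.1) gives (6.2).

**An intertwining cocycle.** Suppose $j$ is a homomorphic flow with vacuum semigroup $T$. After ampliation we may assume $\mathsf k\supset\mathbb C$.

Let $W$ be as in §5.1. Multiplicativity of $j$ gives $W_sj_s(b)=(b\otimes1)W_s$, as one sees by multiplying the difference on the left by its adjoint.

By (6.1), $T-T^{\min}$ is CP. Apply Lemma 5.2 with $d=0$ to the $(0,\mathbb C)$-cocycle $V^{\min}$ of $(K,L)$. By (Dy), $V_s=(1\otimes\Theta_s)W_s$ extends to a cocycle. We regard it as a strongly continuous $(\mathsf k,\mathsf k)$-cocycle. At dyadic times,
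$$V_sE_\Omega=V_s^{\min},\qquad V_sj_s(b)=(b\otimes1)V_s.\tag{6.3}$$

Let $N_s$ count the particles in $[0,s)$, and put $B_s^n=1_{N_s>n}V_s$. These contractions are strongly continuous in $s$. Let $\mathbb E_s$ be the projection onto $\mathfrak h\otimes\mathcal F_s\otimes\Omega$, and put $\Xi=j_t(a)(e_0\otimes\Omega)$. We estimate
$$I(n,\tau)=\sum_{s\in\{0,\tau,\dots,t-\tau\}}\big\|B_s^n(\mathbb E_{s+\tau}-\mathbb E_s)\Xi\big\|^2$$
in two ways.

**First estimate.** Decompose $\Xi$ by the time of its last particle. This gives $\Xi=\mathbb E_0\Xi\oplus(\xi_r)_{r\in[0,t]}$, with $\xi_r\in\mathfrak h\otimes\mathcal F_r\otimes\mathsf k$ and $\int\|\xi_r\|^2dr<\infty$.

Since $B_s^n$ acts only before time $s$, the term of $I(n,\tau)$ indexed by $s$ equals $\int_s^{s+\tau}\|B_s^n\xi_r\|^2dr$. Dominated convergence, applied twice, gives
$$\lim_{n\to\infty}\lim_{\tau\to0}I(n,\tau)=\lim_{n\to\infty}\int_0^t\|B_r^n\xi_r\|^2\,dr=0.\tag{6.4}$$

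**Second estimate.** Put $b=T_{t-s-\tau}(a)$ and $M=j_\tau(b)-T_\tau(b)\otimes1$. The flow identity gives
$$(\mathbb E_{s+\tau}-\mathbb E_s)\Xi=(j_s\otimes\mathrm{id})(M)(e_0\otimes\Omega),$$
and $E^\Omega M^*ME_\Omega$ is the operator $v$ of (6.2).

The operator $M$ acts on $\mathfrak h$ and on the interval $[s,s+\tau)$, so it commutes with $1_{N_s>n}$. By (6.3), Lemma 4.1 and (6.2), the term indexed by $s$ therefore equals
$$\sum_{m>n}\langle e_0,T_s^{(m)}(v)e_0\rangle\ \ge\ \tfrac12\sum_{m>n}\langle e_0,T_s^{(m)}(Q_\tau)e_0\rangle=\tfrac12\Pr(X_s>n,\ s<\zeta\le s+\tau).$$
The $(n+1)$st jump occurs strictly before $\zeta$. Summing over $s$, we obtain for every $n$
$$\liminf_{\tau\to0}I(n,\tau)\ge\tfrac12\Pr(\zeta\le t)>0.$$
This contradicts (6.4). ∎
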